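\documentclass[11pt,fleqn]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=27mm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{definition}{Definition}[section]

\def\K{\mathbb{K}}
\def\LL{\mathbb{L}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\CC{\mathbb{C}}
\def\calE{\mathcal{E}}
\def\calF{\mathcal{F}}
\def\calO{\mathcal{O}}
\def\calP{\mathcal{P}}
\def\calR{\mathcal{R}}
\def\calV{\mathcal{V}}
\def\calW{\mathcal{W}}
\def\frm{\mathfrak{m}}
\def\frG{\mathfrak{G}}
\def\bb{\boldsymbol{b}}
\def\bx{\boldsymbol{x}}
\def\by{\boldsymbol{y}}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\vecM}{vec}

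\title{A randomized polynomial-time regularity test\\ for weighted one-counter automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The regularity problem for a weighted one-counter automaton asks whether some weighted finite automaton computes the same function. We prove that for real-time automata, over any field, such a finite automaton can be chosen with polynomially many states whenever it exists. For rational weights we decide regularity, and also equivalence, in randomized polynomial time. Both problems are at least as hard as identity testing for symbolic determinants. For unambiguous and probabilistic one-counter automata, regularity remains decidable when silent moves are allowed. The proofs substitute the G-matrix of a quasi-birth-and-death process into a generating function and then continue it analytically.

\smallskip
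{\it Key words}: one-counter automaton, regularity problem, rational series, quasi-birth-and-death process, G-matrix, monodromy
\end{abstract}

\section{Introduction}

A weighted one-counter automaton reads a word $w$ over a finite alphabet while moving on $\Z_+\times\{1,\dots,d\}$. The first coordinate is the counter. It changes by at most one per step, and the weight of a step depends on it only through whether it is zero. The weights lie in a field, and the automaton computes the total weight $f(w)$ of the runs on $w$. It is called real-time if every step reads a letter. Each letter acts by a block tridiagonal matrix of the kind that governs a quasi-birth-and-death (QBD) process; for probabilistic weights this correspondence is due to Etessami, Wojtczak and Yannakakis \cite{EWY}. For an unambiguous automaton, $f$ is the indicator function of the accepted language.

The \emph{regularity problem} asks whether the counter can be removed, that is, whether $f$ is computed by a weighted finite automaton. The least number of states of such an automaton is the rank of $f$. In the unambiguous case the question is whether the language is regular. We will show that every real-time automaton satisfies
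\begin{equation}
\rank f=\infty\qquad\mbox{or}\qquad \rank f\le d^{\,O(1)},
\end{equation}
and that, for rational weights, the two cases can be distinguished in randomized polynomial time.

Regularity is decidable for deterministic pushdown automata (Stearns \cite{Stearns}, Valiant \cite{Valiant}) and NL-complete for deterministic real-time one-counter automata (B\"ohm and G\"oller \cite{BG}). For nondeterministic one-counter languages it is undecidable (see Valk and Vidal-Naquet \cite{VV}). Czerwi\'nski and Orlikowski \cite{CO} decide it for unambiguous vector addition systems that accept by state; these have no zero tests. The closest earlier work is that of Mathew, Penelle, Saivasan and Sreejith \cite{MPSS}. They decide regularity and equivalence in polynomial time for weighted real-time automata in which all runs on a given word have the same effect on the counter, and they record equivalence without that restriction as an open problem. We impose no restriction on the runs. For probabilistic pushdown automata over a one-letter alphabet, equivalence is in PSPACE and is hard for polynomial identity testing (Forejt et al.\ \cite{FJKW}), and Balaji et al.\ \cite{BCNSW} obtain the bound $\mathrm{coRP}^{\mathrm{PP}}$ for one-letter weighted grammars. For real-time one-counter automata we obtain coRP, over any alphabet.

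Our method comes from Ozawa and Kobayashi \cite{OK}, who used it to find the tail asymptotics of a two-dimensional QBD process. They substitute the G-matrix, a solution of a matrix quadratic equation, for one variable of a generating function, so that only boundary terms survive. They then continue the G-matrix analytically through its eigenvalues. Here we sum $f$ against an auxiliary series $\theta$ computed by a finite automaton. If $\theta$ annihilates the transitions at positive counter values, the same substitution gives, for a real-time automaton and arbitrary words $p$ and $q$, the key expression (see Lemma \ref{le:key})
\[
f(p\,\theta\,q)=\Bigl(\sum_{k=0}^\infty(\xi\otimes\nu^p_k)\,G^k\Bigr)\bb^q,\qquad G=C_{-1}+C_0G+C_1G^2 .
\]
The vector $\nu^p_k$ lists the weights at counter value $k$ after reading $p$. Thus $p$ and $q$ interact through a space of finite dimension, although the counter is unbounded. This reduces both problems to questions about algebraic functions of one variable. A degree estimate for these functions gives the rank bound, and evaluation on a random branch gives the algorithm.

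Several auxiliary ideas are also borrowed. The reduction to periodic words is modelled on Bergman's gap theorem and Shirshov's lemma (see \cite{KL}), and the triangular matrix in Section \ref{sec:key} on the usual length bound for weighted finite automata (see \cite{BR}). Matrix substitution is a standard tool of noncommutative identity testing \cite{BW}. Zero tests by random algebraic conjugates were introduced for radicals by Chen and Kao \cite{CK} and Bl\"omer \cite{Blomer}; we obtain the conjugates from a monodromy group.

Section \ref{sec:model} defines the model and states the results. Section \ref{sec:key} derives the key expression and shows that auxiliary series of polynomial dimension suffice. Section \ref{sec:G} treats the eigenvalues of the G-matrix and their continuation. Section \ref{sec:proofs} proves the main results.

\section{Preliminaries and main results}\label{sec:model}

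Throughout, $\K$ is a field, $\Z_+$ is the set of nonnegative integers and $\Sigma$ is a finite nonempty alphabet. We write $\Sigma^*$ for the set of words, $|w|$ for the length of $w$, and $\calF=\K\langle\Sigma\rangle$ for the algebra of finite linear combinations of words. Functions on $\Sigma^*$ are extended linearly to $\calF$. A product of subspaces of $\calF$ means the span of the products of their elements. For square matrices $X_a$, $a\in\Sigma$, and $w=a_1\cdots a_m$, we put $X_w=X_{a_1}\cdots X_{a_m}$. The symbols $\otimes$, $\adj$ and $\vecM$ denote the Kronecker product, the adjugate and column stacking, so that $\vecM(LYR)=(R^\top\otimes L)\vecM(Y)$.

\subsection{Weighted one-counter automata}

Let $e\notin\Sigma$ be a symbol for silent moves. An automaton with $d$ states consists of a row vector $\alpha\in\K^d$, column vectors $\beta_0,\beta_1\in\K^d$ and, for each $a\in\Sigma\cup\{e\}$, a matrix
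\begin{equation}\label{eq:P}
P_a=\begin{pmatrix}
B_{a,0}&B_{a,1}&&&\\
A_{a,-1}&A_{a,0}&A_{a,1}&&\\
&A_{a,-1}&A_{a,0}&A_{a,1}&\\
&&\ddots&\ddots&\ddots
\end{pmatrix}
\end{equation}
with $d\times d$ blocks over $\K$. The block index is the counter value, which we call the level. Put
\[
\nu=(\alpha,0,0,\dots),\qquad \mu=(\beta_0^\top,\beta_1^\top,\beta_1^\top,\dots)^\top,\qquad E=\sum_{k\ge0}s^kP_e^k,
\]
where the indeterminate $s$ counts silent moves, and define
\[
f_s(a_1\cdots a_m)=\nu\,EP_{a_1}E\cdots P_{a_m}E\,\mu\in\K[[s]].
\]
All automata in this paper satisfy the following condition.

\begin{assumption}\label{as:sum}
Either every $f_s(w)$ is a polynomial, or $\K\subset\CC$ and every $f_s(w)$ has absolutely summable coefficients.
\end{assumption}

Let $\mathbb{S}$ be $\K[s]$ in the first case and the ring of series with absolutely summable coefficients in the second. Setting $s=1$ is a ring homomorphism on $\mathbb{S}$. The function \emph{computed} by the automaton is $f=f_1$, and two automata are \emph{equivalent} if they compute the same function. The difference of two computed functions is computed by the disjoint union of the automata, with one initial vector negated.

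An automaton is \emph{real-time} if $P_e=O$. It is \emph{unambiguous} if $\K=\Q$, all weights are $0$ or $1$, and every word has at most one run of nonzero weight. The choices $\beta_1=\beta_0$ and $\beta_1=0$ give the two usual modes of acceptance. It is \emph{probabilistic} if its weights are nonnegative rationals, $\alpha\mathbf{1}=1$ and $\mu+\sum_{a\in\Sigma\cup\{e\}}P_a\mathbf{1}=\mathbf{1}$. Assumption \ref{as:sum} holds in all three cases.

\subsection{Rational series}

A function $f$ is \emph{rational} if $f(w)=\alpha'T_w\beta'$ for some finite vectors $\alpha',\beta'$ and square matrices $T_a$. The triple $(\alpha',T,\beta')$ is a weighted finite automaton. Define
\[
\calV=\{f(p\,\cdot):p\in\calF\},\qquad \rank f=\dim\calV .
\]
This is the rank of the Hankel matrix $(f(pq))_{p,q\in\Sigma^*}$, so it does not change when the field is extended. We use the following classical result.

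\begin{proposition}[see Chapter 2 of Berstel and Reutenauer \cite{BR}]\label{pr:hankel}
The function $f$ is rational if and only if $\rho=\rank f$ is finite. In that case a minimal automaton $(\alpha',T,\beta')$ has $\rho$ states, and each of the families $\{\alpha'T_w:|w|<\rho\}$ and $\{T_w\beta':|w|<\rho\}$ has rank $\rho$.
\end{proposition}

A $0$--$1$ matrix of rank $\rho$ has at most $2^\rho$ distinct rows. By the Myhill--Nerode theorem, a language is therefore regular exactly when its indicator function has finite rank $\rho$, and it then has a deterministic finite automaton with at most $2^\rho$ states.

\subsection{Main results}

For an automaton with $d$ states, and for an integer $D\ge1$, put
\begin{equation}\label{eq:const}
n=4d^5,\qquad N_0=25d(n+1)^3,\qquad M_0(D)=3D^3,\qquad M_1(D)=3D^34^D .
\end{equation}

\begin{theorem}[Rank bound]\label{th:rank}
Let $f$ be computed by an automaton with $d$ states, and suppose that $f$ is rational.
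\begin{itemize}
\item[(i)] If the automaton is real-time, then $\rank f\le d\,(M_0(2dN_0)+1)=O(d^{52})$.
\item[(ii)] In general, $\calV$ is spanned by the functions $f(w\,\cdot)$ with $|w|\le M_1(2dN_0)$.
\end{itemize}
\end{theorem}

These bounds do not depend on the field, the alphabet or the weights. In the next theorem, weights are written in binary and the alphabet is part of the input. A problem is in coRP if a randomized polynomial-time algorithm accepts every positive instance and rejects each negative instance with probability at least $1/2$. \emph{Symbolic determinant identity testing} asks whether $\det(x_1S_1+\dots+x_kS_k)$ is the zero polynomial, for given square integer matrices $S_i$.

\begin{theorem}[Complexity]\label{th:coRP}
For real-time automata over $\Q$, the following hold.
\begin{itemize}
\item[(i)] Deciding whether $f$ is rational is in {\rm coRP}. When $f$ is rational, a minimal weighted finite automaton for $f$ can be found in deterministic polynomial time.
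\item[(ii)] Deciding equivalence is in {\rm coRP}.
\item[(iii)] Symbolic determinant identity testing reduces in polynomial time to each of these problems, even over a one-letter alphabet.
\end{itemize}
\end{theorem}

\begin{theorem}[Silent moves]\label{th:silent}
With silent moves allowed, it is decidable whether an unambiguous one-counter automaton accepts a regular language, and whether a probabilistic one-counter automaton computes a rational function on $\Sigma^*$.
\end{theorem}

\begin{remark}
By Theorem \ref{th:rank}, a regular language accepted by an unambiguous real-time automaton has a deterministic finite automaton with $2^{O(d^{52})}$ states. By Theorem \ref{th:coRP}(iii), removing the randomness would solve a long-standing derandomization problem (see \cite{KI}). We have not optimized the exponents. We claim no polynomial running time in the presence of silent moves, and no result for general pushdown automata.
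\end{remark}

\section{Test series and the key expression}\label{sec:key}

In this section and in Subsections \ref{sec:eigen}, \ref{sec:degree} and \ref{sec:rank}, we take $\K$ to be algebraically closed, with $\K=\CC$ in the second case of Assumption \ref{as:sum}. Extending the field loses no generality.

\subsection{Test series}

Let $\Omega$ be a finite set of commuting indeterminates other than $s$. Put $\calO=\K[[s,\Omega]]$, and let $\frm$ be its maximal ideal.

\begin{definition}
A test series of dimension $N$ is a formal sum $\theta=\sum_{w\in\Sigma^*}(\xi X_w\eta)\,w$. Here $\xi$, $X_a$ and $\eta$ have sizes $1\times N$, $N\times N$ and $N\times1$ and entries in $\K[s,\Omega]$, and the entries of each $X_a$ lie in the ideal generated by $\Omega$.
\end{definition}

Each monomial in $\Omega$ occurs with only finitely many words. Hence, for $p,q\in\calF$,
\[
f_s(p\theta q)=\sum_w(\xi X_w\eta)\,f_s(pwq)
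\]
belongs to $\mathbb{S}[[\Omega]]$. Its value at $s=1$ is written $f(p\theta q)$. At $s=1$ the series $\theta$ is a power series in $\Omega$ with coefficients in $\calF$, and $\langle\theta\rangle\subset\calF$ denotes the span of these coefficients.

The \emph{generic} test series $\gamma_N$ is the one in which all entries of $\xi$, $X_a$ and $\eta$ are distinct indeterminates. Put $\calW_N=\langle\gamma_N\rangle$. A word $a_1\cdots a_m$ is \emph{$N$-periodic} if, for some $l\in\{1,\dots,N\}$, we have $a_k=a_{k+l}$ whenever $1\le k\le m-l$. Every word of length at most $N$ is $N$-periodic.

\begin{proposition}\label{pr:test}
\begin{itemize}
\item[(i)] The sum and the product of test series of dimensions $N$ and $N'$ are test series of dimension $N+N'$.
\item[(ii)] $\calW_N$ is spanned by the elements $\sum_{|w|=j}(\xi X_w\eta)w$, where $j\ge0$ and $(\xi,X,\eta)$ has dimension $N$ and entries in $\K$. Moreover, $\calW_N\subset\calW_{N+1}$ and $\calW_N\calW_{N'}\subset\calW_{N+N'}$.
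\item[(iii)] $\calW_N$ contains every $N$-periodic word.
\end{itemize}
\end{proposition}

\begin{proof}
(i) The sum is represented by the direct sum, and the product by
\begin{equation}\label{eq:product}
\begin{pmatrix}\xi&0\end{pmatrix},\qquad
\begin{pmatrix}X_a&\eta\xi'X'_a\\ O&X'_a\end{pmatrix},\qquad
\begin{pmatrix}\eta\xi'\eta'\\ \eta'\end{pmatrix}.
\end{equation}

(ii) Over an infinite field, the coefficients of a vector-valued polynomial span the same space as its values. Applying this to the part of $\gamma_N$ of degree $j+2$ proves the first claim. It also shows that $\langle\theta\rangle\subset\calW_N$ for every $\theta$ of dimension $N$. Padding with zeros gives monotonicity. If $\gamma_N$ and $\gamma_{N'}$ use disjoint indeterminates, then $\calW_N\calW_{N'}=\langle\gamma_N\gamma_{N'}\rangle$, which lies in $\calW_{N+N'}$ by (i).

(iii) Apply (ii) to a cycle that spells the period and has all final weights equal to one.
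\end{proof}

\subsection{The G-matrix and the key expression}

Fix a test series $\theta$ of dimension $N$ and put $D=dN$. Define $D\times D$ matrices over $\frm$ by
\[
C_k=sI\otimes A_{e,k}+\sum_{a\in\Sigma}X_a\otimes A_{a,k},\qquad
C'_k=sI\otimes B_{e,k}+\sum_{a\in\Sigma}X_a\otimes B_{a,k}.
\]
Let $Q$ be the matrix of the form (\ref{eq:P}) with boundary blocks $C'_k$ and interior blocks $C_k$. Let $U=\sum_{j\ge0}Q^j$, with blocks $U_{k,l}$. The equation
\begin{equation}\label{eq:G}
G=C_{-1}+C_0G+C_1G^2
\end{equation}
has a unique solution over $\calO$, because its right-hand side is an $\frm$-adic contraction. This solution has entries in $\frm$. It is the formal counterpart of the G-matrix of a QBD process (see Neuts \cite{Neuts}).

\begin{proposition}\label{pr:geometric}
Let $g_0,g_1,\dots$ be matrices over $\calO$ such that $g_k=C_{-1}g_{k-1}+C_0g_k+C_1g_{k+1}$ for $k\ge1$. Then $g_k=G^kg_0$ for all $k$.
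\end{proposition}

\begin{proof}
By (\ref{eq:G}), the differences $g_k-G^kg_0$ satisfy the same recursion, and they vanish at $k=0$. If all their entries lie in $\frm^j$, the recursion places them in $\frm^{j+1}$. Hence they are zero.
\end{proof}

The transitions away from level zero are described by
\[
A_a(z)=A_{a,-1}z^{-1}+A_{a,0}+A_{a,1}z,\qquad \hat A_a=A_a(z)\bigl(I-sA_e(z)\bigr)^{-1},
\]
regarded as matrices over $\K[z,z^{-1}][[s,\Omega]]$. Put $\theta(\hat A)=\sum_w(\xi X_w\eta)\hat A_w$. This substitution respects sums and products.

For words $p=a_1\cdots a_i$ and $q=a'_1\cdots a'_j$, put
\[
\nu^p=\nu EP_{a_1}\cdots EP_{a_i},\qquad \mu^q=P_{a'_1}E\cdots P_{a'_j}E\mu,
\]
and extend linearly to $p,q\in\calF$. Their blocks at level $k$ are $\nu^p_k$ and $\mu^q_k$. As in \cite{OK}, we use a generating function with a matrix argument,
\[
\varphi^p(Y)=\sum_{k\ge0}(\xi\otimes\nu^p_k)\,Y^k .
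\]

\begin{lemma}[Key expression]\label{le:key}
Suppose that $\theta(\hat A)=O$. Then there are column vectors $\bb^q\in\calO^D$ such that
\begin{equation}\label{eq:key}
f_s(p\theta q)=\varphi^p(G)\,\bb^q\qquad\mbox{for all }p,q\in\calF .
\end{equation}
Consequently, every minor of order greater than $D$ of the matrix $(f(p\theta q))_{p,q\in\calF}$ vanishes.
\end{lemma}

\begin{proof}
Up to the order of the indices, $Q=sI\otimes P_e+\sum_aX_a\otimes P_a$. Expanding its powers gives
\begin{equation}\label{eq:fU}
f_s(p\theta q)=\sum_{k,l\ge0}(\xi\otimes\nu^p_k)\,U_{k,l}\,(\eta\otimes\mu^q_l).
\end{equation}
Put $C(z)=C_{-1}z^{-1}+C_0+C_1z$ and write $\sum_{j\ge0}C(z)^j=\sum_{k\in\Z}\Gamma_kz^k$. The entries of $U_{k,l}$ and $\Gamma_{l-k}$ lie in $\frm^{|l-k|}$, and $\nu^p_k\to0$ as $k\to\infty$. Thus all sums in this proof converge $\frm$-adically. Expanding the powers of $C(z)$ gives
\[
(\xi\otimes I)\Bigl(\sum_k\Gamma_kz^k\Bigr)(\eta\otimes I)=\bigl(I-sA_e(z)\bigr)^{-1}\theta(\hat A)=O,
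\]
so $(\xi\otimes I)\Gamma_k(\eta\otimes I)=O$ for every $k$.

Fix $l\ge0$. Both $g_k=U_{k,l}$ and $g_k=\Gamma_{l-k}$ satisfy
\[
g_k=\delta_{kl}I+C_{-1}g_{k-1}+C_0g_k+C_1g_{k+1},\qquad k\ge1 .
\]
Proposition \ref{pr:geometric}, applied to their difference, yields
\[
U_{k,l}=\Gamma_{l-k}+G^k(U_{0,l}-\Gamma_l).
\]
Substitute this into (\ref{eq:fU}). The terms $\Gamma_{l-k}$ contribute nothing, and we obtain (\ref{eq:key}) with $\bb^q=\sum_{l\ge0}(U_{0,l}-\Gamma_l)(\eta\otimes\mu^q_l)$. The minors of $(f_s(p\theta q))$ of order greater than $D$ are therefore zero. They are computed in $\mathbb{S}[[\Omega]]$, so they remain zero at $s=1$.
\end{proof}

\subsection{Separation by test series of polynomial dimension}

The purpose of this subsection is the following lemma, in which $N_0$ is given by (\ref{eq:const}).

\begin{lemma}\label{le:separation}
Let $p,q\in\calF$. If $f(p\,\calW_{N_0}\,q)=0$, then $f(p\,\calF\,q)=0$.
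\end{lemma}

We first construct a test series to which Lemma \ref{le:key} applies. Take indeterminates $\lambda_{k,a}$ and $\lambda'_{k,a}$ for $1\le k\le n$ and $a\in\Sigma$. Put $\ell_k=\sum_a\lambda_{k,a}a$, $\ell'_k=\sum_a\lambda'_{k,a}a$ and
\[
\bx_i=\ell_i\ell_{i-1}\cdots\ell_1,\qquad \by_j=\ell'_1\ell'_2\cdots\ell'_j,\qquad 0\le i,j\le n,
\]
where $\bx_0=\by_0=1$.

\begin{proposition}\label{pr:relation}
There are $c_{ij}\in\K[s,\lambda,\lambda']$, not all divisible by $s-1$, such that
\[
\sum_{i,j=0}^nc_{ij}\,\bx_i(\hat A)\,Y\,\by_j(\hat A)=O\qquad\mbox{for every $d\times d$ matrix }Y.
\]
\end{proposition}

\begin{proof}
Let $\delta=\det(I-sA_e(z))$. Both $\delta$ and the entries of $\delta\hat A_a$ are Laurent polynomials in $z$ over $\K[s]$ with exponents in $[-d,d]$. The $(n+1)^2$ matrices
\[
\delta^{2n}\,\by_j(\hat A)^\top\otimes\bx_i(\hat A)
\]
therefore have exponents in $[-2nd,2nd]$. They lie in a vector space over $\K(s,\lambda,\lambda')$ of dimension
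\[
d^4(4nd+1)=n^2+d^4<(n+1)^2 .
\]
Take a linear dependence among them, clear denominators, and divide by the largest common power of $s-1$. Now cancel $\delta^{2n}$ and apply the relation to $\vecM(Y)$.
\end{proof}

Let $\gamma^{(1)},\gamma^{(2)},\gamma^{(3)}$ be copies of $\gamma_n$ in new, disjoint sets of indeterminates. Define
\[
\theta^*=\sum_{i=0}^n\gamma^{(1)}\,\bx_i\,\gamma^{(2)}\gamma^{(3)}\Bigl(\sum_{j=0}^nc_{ij}\by_j\Bigr),\qquad \Theta=\langle\theta^*\rangle .
\]
Proposition \ref{pr:relation} gives $\theta^*(\hat A)=O$. Each $\bx_i$ and each $\sum_jc_{ij}\by_j$ is represented by a path with $n+1$ vertices, the $c_{ij}$ serving as final weights. By Proposition \ref{pr:test}, $\theta^*$ has dimension at most $5(n+1)^2$, and $\Theta\subset(\calW_n)^5\subset\calW_{5n}$.

\begin{proposition}\label{pr:rewrite}
$\calF=\sum_{m\ge0}\Theta^m\,\calW_{3n}$.
\end{proposition}

\begin{proof}
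Order words by length and then lexicographically. This is a well-order compatible with concatenation. We show by induction that every word $w$ belongs to the right-hand side.

If $|w|\le n$, then $w\in\calW_n$. Otherwise write $w=xu'w'$, where $|x|=n$ and $u'$ is the longest $n$-periodic prefix of what follows $x$. If $|w'|\le n$, then $w\in\calW_{3n}$. In the remaining case,
\[
w=x\,u\,y\,w'',\qquad u=u'a,\quad a\in\Sigma,\quad |x|=|y|=n,
\]
and $u$ is not $n$-periodic.

Let $x_i$ be the suffix of $x$ of length $i$, and let $y_j$ be the prefix of $y$ of length $j$. There is a $0$--$1$ value $\omega$ of $(\lambda,\lambda')$ at which $\bx_i=x_i$ and $\by_j=y_j$ for all $i,j$. Set $s=1$ and expand the polynomials $c_{ij}$ around $\omega$. Among the monomials that occur in any of them, choose one of least total degree, and let $\kappa_{ij}$ be its coefficient in $c_{ij}$. The $\kappa_{ij}$ are not all zero.

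Let $p$ be a word of length at most $n$. Since $p,u',a\in\calW_n$, the expression $p\sum_{i,j}c_{ij}\bx_iu\by_j$ is a polynomial in $(\lambda,\lambda')$ with coefficients in $\Theta$. Extract the chosen monomial from its expansion around $\omega$. By minimality of the degree, this gives
\begin{equation}\label{eq:tau}
\tau=p\sum_{i,j}\kappa_{ij}\,x_iuy_j\in\Theta .
\end{equation}

The words $x_iuy_j$ are pairwise distinct. Indeed, suppose $x_iuy_j=x_{i'}uy_{j'}$ with $(i,j)\ne(i',j')$. Comparing lengths gives $i\ne i'$. Then $u$ occurs in one word at two positions that differ by $|i-i'|\le n$, so $u$ is $n$-periodic, which is false.

Choose $(i,j)$ so that $x_iuy_j$ is the largest of these words with $\kappa_{ij}\ne0$. Write $w=p\,x_iuy_j\,q$, where $x=px_i$, and take $\tau$ from (\ref{eq:tau}). Then $\kappa_{ij}w-\tau q$ is a combination of words smaller than $w$, and $q$ is shorter than $w$. The induction hypothesis applies to these words and to $q$. The right-hand side of the proposition is stable under left multiplication by $\Theta$, so it contains $w$.
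\end{proof}

\begin{proof}[Proof of Lemma \ref{le:separation}]
Suppose $f(p\calF q)\ne0$. By Proposition \ref{pr:rewrite}, there is a least $m$ for which
\[
f(p\,\tau_1\cdots\tau_m\,g\,q)\ne0\qquad\mbox{for some }\tau_1,\dots,\tau_m\in\Theta,\ g\in\calW_{3n}.
\]
For $1\le i,j\le m$, put $p_i=p\tau_1\cdots\tau_{i-1}$ and $q_j=\tau_{j+1}\cdots\tau_mgq$. The coefficients of $f(p_i\theta^*q_j)$ belong to $f(p\,\Theta^{m+i-j}\calW_{3n}\,q)$, so this series is zero when $i<j$. It is nonzero when $i=j$, because $\tau_i$ is a combination of coefficients of $\theta^*$. The matrix $(f(p_i\theta^*q_j))$ is thus triangular with nonzero diagonal over the domain $\K[[\Omega]]$. Lemma \ref{le:key} gives $m\le5d(n+1)^2$. It follows that
\[
\tau_1\cdots\tau_mg\in\calW_{5nm+3n}\subset\calW_{N_0},
\]
and hence $f(p\,\calW_{N_0}\,q)\ne0$.
\end{proof}

\section{Eigenvalues and analytic continuation of the G-matrix}\label{sec:G}

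In this section $\Omega=\{t\}\cup\Omega'$. We call a test series \emph{$t$-linear} if it does not involve $s$, its matrices $X_a$ have degree at most one in $t$, and $\xi,\eta$ do not involve $t$. Fix such a series $\theta$ of dimension $N$, and keep the notation $D=dN$, $C_k$, $C(z)$, $Q$, $U$ and $G$. Let $\LL$ be the fraction field of $\K[[\Omega']]$, and put
\[
F=f(\theta)\in\LL[[t]].
\]

\subsection{An expression in terms of the eigenvalues}\label{sec:eigen}

For indeterminates $z_1,\dots,z_D$, define $\psi_k$ by
\[
\psi(z)=(z-1)\prod_{i=1}^D(z-z_i)=\sum_{k=0}^{D+1}\psi_kz^k .
\]
Restrict $Q$ to the levels $0,\dots,D$, and add $-\psi_kC_1$ to the $(D,k)$ block for $0\le k\le D$. Call the resulting finite matrix $\hat Q$. Let $\hat\nu$ and $\hat\mu$ be the vectors with blocks $\xi\otimes\nu_k$ and $\eta\otimes\mu_k$ for $0\le k\le D$. Define
\[
\Delta=\det(I-\hat Q),\qquad \Phi=\hat\nu\,\adj(I-\hat Q)\,\hat\mu .
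\]
These are symmetric polynomials in $z_1,\dots,z_D$ over $\K[s,\Omega',t]$. Their degree in $t$ is at most $D(D+1)$. Their total degree in the $z_i$ is at most $D^2$, since only $D$ rows of $\hat Q$ involve the $z_i$.

\begin{proposition}\label{pr:ratio}
If $z_1,\dots,z_D$ are the eigenvalues of $G$, listed with multiplicity, then $\Delta\ne0$ and $f_s(\theta)=\Phi/\Delta$.
\end{proposition}

\begin{proof}
Put $h_k=\sum_lU_{k,l}(\eta\otimes\mu_l)$. Then $f_s(\theta)=(\xi\otimes\alpha)h_0$ and $h_k=\eta\otimes\mu_k+(Qh)_k$. With $h_\infty=(I-C(1))^{-1}(\eta\otimes\beta_1)$, Proposition \ref{pr:geometric} gives $h_k=h_\infty+G^k(h_0-h_\infty)$. By the Cayley--Hamilton theorem,
\[
\sum_{k=0}^{D+1}\psi_kh_k=\psi(1)h_\infty+\psi(G)(h_0-h_\infty)=0 .
\]
Use this to eliminate $h_{D+1}$ from the equation at level $D$. The vector $\hat h$ with blocks $h_0,\dots,h_D$ then satisfies $\hat h=\hat\mu+\hat Q\hat h$. The entries of $\hat Q$ lie in $\frm$, so $\Delta\equiv1\pmod{\frm}$, and Cramer's rule applies.
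\end{proof}

As in Section 4.2 of \cite{OK}, the eigenvalues are found among the roots of a polynomial. Equation (\ref{eq:G}) gives
\begin{equation}\label{eq:factor}
zI-C_{-1}-C_0z-C_1z^2=(I-C_0-C_1G-C_1z)(zI-G).
\end{equation}
Let $\phi(t,z)$ be the determinant of the left-hand side. Its degree in $t$ is at most $D$, and its degree $m$ in $z$ satisfies $D\le m\le2D$. Let $c$ be its leading coefficient in $z$, and put
\[
\tilde\phi(t,\zeta)=c^{m-1}\phi(t,\zeta/c).
\]
This polynomial is monic in $\zeta$, and its coefficient of $\zeta^{m-k}$ has degree at most $kD$ in $t$. By (\ref{eq:factor}), we may number its roots $\zeta_1,\dots,\zeta_m$ so that $\zeta_1/c,\dots,\zeta_D/c$ are the eigenvalues of $G$.

Let $\tilde\Delta$ and $\tilde\Phi$ be the polynomials obtained from $\Delta$ and $\Phi$ by dividing each of the $D$ arguments by $c$ and multiplying by $c^{D^2}$. Give $t$ weight one and each argument weight $D$. Then
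\begin{equation}\label{eq:weight}
\mbox{$\tilde\Delta$ and $\tilde\Phi$ have weighted degree at most }D^3+D(D+1)\le M_0(D).
\end{equation}
For a subset $J\subset\{1,\dots,m\}$ of size $D$, write $\tilde\Delta_J$ and $\tilde\Phi_J$ for their values at $(\zeta_i)_{i\in J}$. With $J_0=\{1,\dots,D\}$, Proposition \ref{pr:ratio} becomes
\begin{equation}\label{eq:ratio}
\tilde\Delta_{J_0}\,f_s(\theta)=\tilde\Phi_{J_0},\qquad \tilde\Delta_{J_0}\ne0 .
\end{equation}

\subsection{Degree bounds}\label{sec:degree}

\begin{lemma}\label{le:degree}
Suppose that $F\ne0$.
\begin{itemize}
\item[(i)] The order of $F$ at $t=0$ is at most $M_1(D)$.
\item[(ii)] If $F=\pi_1/\pi_2$ with coprime $\pi_1,\pi_2\in\LL[t]$, then $\deg\pi_1\le M_1(D)$.
\item[(iii)] If, in addition, the automaton is real-time, then $\deg\pi_1\le M_0(D)$.
\end{itemize}
\end{lemma}

\begin{proof}
With new indeterminates $Y$ and $Z$, form
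\[
\prod_J\bigl(Z+Y\tilde\Delta_J-\tilde\Phi_J\bigr).
\]
This product has at most $4^D$ factors and is symmetric in $\zeta_1,\dots,\zeta_m$. The $k$th elementary symmetric function of these roots has degree at most $kD$ in $t$. By (\ref{eq:weight}), the product lies in $\K[s,\Omega',t,Y,Z]$ and has degree at most $M_1(D)$ in $t$.

Its lowest nonzero coefficient with respect to $Z$ is the product of those polynomials $Y\tilde\Delta_J-\tilde\Phi_J$ that are not identically zero. By (\ref{eq:ratio}), this coefficient vanishes at $Y=f_s(\theta)$. Divide it by the largest possible power of $s-1$, set $s=1$, and then divide by the largest possible power of $Y$. Since $F\ne0$, we obtain $\calP\in\LL[t,Y]$ with
\[
\calP(t,F)=0,\qquad \calP(t,0)\ne0,\qquad \deg_t\calP\le M_1(D).
\]
Thus $F$ divides $\calP(t,0)$ in $\LL[[t]]$, which proves (i). In (ii), the rational root theorem shows that $\pi_1$ divides $\calP(t,0)$.

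In (iii) the variable $s$ does not occur, and (\ref{eq:ratio}) gives $\pi_1\tilde\Delta_{J_0}=\pi_2\tilde\Phi_{J_0}$. Choose $\pi_1',\pi_2'\in\LL[t]$ with $\pi_1\pi_1'+\pi_2\pi_2'=1$. Then
\[
\tilde\Phi_{J_0}=\pi_1\varepsilon,\qquad\mbox{where }\varepsilon=\pi_1'\tilde\Phi_{J_0}+\pi_2'\tilde\Delta_{J_0}.
\]
The element $\varepsilon$ is nonzero and integral over $\LL[t]$.

Extend the valuation $-\deg$ from $\LL(t)$ to its algebraic closure. Every root of $\tilde\phi$ has degree at most $D$, since otherwise the leading term of $\tilde\phi$ could not cancel. By (\ref{eq:weight}), every conjugate of $\tilde\Phi_{J_0}$ over $\LL(t)$ has degree at most $M_0(D)$. The product of the roots of the minimal polynomial of $\varepsilon$, counted with multiplicity, is a nonzero element of $\LL[t]$. Hence some conjugate $\varepsilon'$ has $\deg\varepsilon'\ge0$. Since $\pi_1\varepsilon'$ is a conjugate of $\tilde\Phi_{J_0}$, we get $\deg\pi_1\le\deg(\pi_1\varepsilon')\le M_0(D)$.
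\end{proof}

\begin{corollary}\label{co:witness}
If $f\ne0$, there are $j\le M_1(dN_0)$ and $(\xi,X,\eta)$ of dimension $N_0$ over $\K$ such that $\sum_{|w|=j}f(w)\,\xi X_w\eta\ne0$. In particular, $f(w)\ne0$ for some word with $|w|\le M_1(dN_0)$.
\end{corollary}

\begin{proof}
By Lemma \ref{le:separation} and Proposition \ref{pr:test}(ii), we have $F\ne0$ for the test series represented by some $(\xi,tX,\eta)$ of dimension $N_0$. Apply Lemma \ref{le:degree}(i).
\end{proof}

\subsection{Analytic continuation}\label{sec:continuation}

Lemma \ref{le:degree} allows $F$ to vanish to exponential order at $t=0$, so evaluation near the origin need not detect that $F\ne0$. We therefore pass to other branches. In this subsection the automaton is real-time with integer weights, $\Omega'$ is empty, and $\theta$ is represented by $(\xi,tX,\eta)$ with integer $\xi$, $X_a$ and $\eta$. Put $\Psi=\tilde\Phi_{J_0}$. This is a polynomial over $\Z[t]$ in the coefficients of $\det(zI-G)$, so $\Psi\in\Z[[t]]$. By (\ref{eq:ratio}), $F=0$ if and only if $\Psi=0$.

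Let $\Lambda$ be the sum of the moduli of the coefficients of $\phi$. Since $\phi(0,z)=z^D$, Rouch\'e's theorem shows that $\phi(t,\cdot)$ has exactly $D$ roots in the open unit disc, and none on its boundary, when $|t|<1/\Lambda$. The monic polynomial with these roots has analytic coefficients, divides $\phi$, and reduces to $z^D$ at $t=0$. By (\ref{eq:factor}) and uniqueness in Hensel's lemma, it equals $\det(zI-G)$. In particular, $\Psi$ converges for $|t|<1/\Lambda$.

Let $\chi(t,\zeta)$ be the monic squarefree part of $\tilde\phi$. Let $\calE\subset\CC$ consist of $0$, the zeros of $c$, and the zeros of the discriminant of $\chi$ with respect to $\zeta$. The roots of $\chi$ form a finite covering of $\CC\setminus\calE$, and each branch has constant multiplicity as a root of $\tilde\phi$.

Fix a rational $t_*\in(0,1/\Lambda)\setminus\calE$. At $t_*$, the list $\zeta_1,\dots,\zeta_D$ consists of the roots of $\tilde\phi$ of modulus less than $|c(t_*)|$. For an integer $t_0\notin\calE$, continue this list from $t_*$ to $t_0$ along any one path in $\CC\setminus\calE$. Let $\frG$ be the monodromy group at $t_0$, which permutes the roots of $\chi(t_0,\cdot)$. For $\sigma\in\frG$, put
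\[
\Psi_\sigma=\tilde\Phi\bigl(t_0;\sigma\zeta_1(t_0),\dots,\sigma\zeta_D(t_0)\bigr)\in\CC .
\]

\begin{lemma}\label{le:branches}
If $F=0$, then $\Psi_\sigma=0$ for every $\sigma$. If $F\ne0$, then the following holds for all but at most $M_1(D)$ integers $t_0\notin\calE$: whenever $L\ge1$ bounds all the $|\Psi_\sigma|$, at least half of the $\sigma\in\frG$ satisfy $|\Psi_\sigma|\ge1/L$.
\end{lemma}

\begin{proof}
The numbers $\Psi_\sigma$ are the values at $t_0$ of the analytic continuations of $\Psi$. This proves the first statement.

Suppose $\Psi\ne0$, and let $\calR(t,Y)$ be its monic minimal polynomial over $\Q(t)$. It divides $\prod_J(Y-\tilde\Phi_J)$. As in Lemma \ref{le:degree}, this product lies in $\Z[t,Y]$ and has degree at most $M_1(D)$ in $t$. By Gauss's lemma, the same holds for $\calR$. Also $\calR(t,0)\ne0$.

The polynomial $\calR$ remains irreducible over $\CC(t)$. Indeed, $\Psi$ has rational coefficients. A relation for $\Psi$ of lower degree over $\CC[t]$ would therefore give a nonzero one over $\Q[t]$, on applying a suitable $\Q$-linear map $\CC\to\Q$ to its coefficients.

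It follows that the germs at $t_0$ obtained by continuing $\Psi$ are exactly the roots of $\calR$. The group $\frG$ acts transitively on these germs, so each arises from the same number $k$ of group elements. Hence
\[
\prod_{\sigma\in\frG}|\Psi_\sigma|=|\calR(t_0,0)|^k .
\]
Outside the at most $M_1(D)$ zeros of $\calR(t,0)$, this is a positive integer. If more than half of the factors were less than $1/L$, the product would be less than one.
\end{proof}

Although $\Psi$ may have exponentially many branches, $\frG$ acts on at most $2D$ points. The next lemma makes this action effective. Its proof uses standard algorithms and is given in Appendix \ref{app:monodromy}.

\begin{lemma}\label{le:monodromy}
Given $\phi$ as a dense list of coefficients and an integer $t_0\notin\calE$ in binary, one can compute in deterministic polynomial time a continued list $\zeta_1(t_0),\dots,\zeta_D(t_0)$ and a set of generators of $\frG$.
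\end{lemma}

\section{Regularity and equivalence}\label{sec:proofs}

\subsection{The rank bound}\label{sec:rank}

\begin{proof}[Proof of Theorem \ref{th:rank}]
Put $M=M_0(2dN_0)$ if the automaton is real-time, and $M=M_1(2dN_0)$ otherwise. We use Lemma \ref{le:separation} twice.

First, since $\calV$ is finite-dimensional, every linear functional on it has the form $v\mapsto v(q)$ with $q\in\calF$. By the lemma, a functional that vanishes on $\{f(p\,\cdot):p\in\calW_{N_0}\}$ is zero. Hence
\begin{equation}\label{eq:span}
\calV=\{f(p\,\cdot):p\in\calW_{N_0}\}.
\end{equation}
Second, let $\Omega'$ be the set of indeterminates of $\gamma_{N_0}$. The lemma shows that the linear map
\[
\iota:\calV\to\LL,\qquad \iota(v)=v(\gamma_{N_0}),
\]
is injective.

Fix $(\xi,X,\eta)$ of dimension $N_0$ over $\K$, and put
\[
p_j=\sum_{|w|=j}(\xi X_w\eta)\,w,\qquad v_j=f(p_j\,\cdot),\qquad v(t)=\sum_{j\ge0}v_jt^j .
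\]
If $(\alpha',T,\beta')$ computes $f$, then $v_j$ is a fixed linear function of $(\sum_aX_a\otimes T_a)^j$. So the coordinates of $v(t)$ in a basis $e_1,\dots,e_\rho$ of $\calV$ are rational functions of $t$. Let $\pi_2\in\K[t]$ be their least common denominator. Then $\pi_2(0)\ne0$, and
\begin{equation}\label{eq:recurrence}
\pi_2(t)\,v(t)=\sum_{i=1}^\rho g_i(t)\,e_i,\qquad g_i\in\K[t].
\end{equation}

By (\ref{eq:product}), $\theta=(\sum_jp_jt^j)\,\gamma_{N_0}$ is a $t$-linear test series of dimension $2N_0$. It satisfies
\[
f(\theta)=\sum_j\iota(v_j)t^j=\frac{\pi_1}{\pi_2},\qquad \pi_1=\sum_ig_i(t)\,\iota(e_i).
\]
The elements $\iota(e_i)$ are linearly independent over $\K$, so $\deg\pi_1=\max_i\deg g_i$. Moreover, $\pi_1$ and $\pi_2$ are coprime. Indeed, a common root would lie in $\K$, which is algebraically closed. It would then be a root of every $g_i$, contrary to the choice of $\pi_2$.

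By Lemma \ref{le:degree}, either $v(t)=0$ or $\deg g_i\le M$ for all $i$. Comparing coefficients of $t^j$ in (\ref{eq:recurrence}) for $j>M$ shows that every $v_j$ lies in the span of $v_0,\dots,v_M$. This holds for every $(\xi,X,\eta)$. By (\ref{eq:span}) and Proposition \ref{pr:test}(ii), the functions $f(w\,\cdot)$ with $|w|\le M$ span $\calV$. This proves (ii).

For a real-time automaton, $f(w\,\cdot)$ is a linear function of $\nu P_w$. When $|w|\le M$, this vector is supported on the levels $0,\dots,M$. Hence $\dim\calV\le d(M+1)$, which proves (i).
\end{proof}

\subsection{Testing equivalence}

\begin{proof}[Proof of Theorem \ref{th:coRP}(ii)]
It suffices to test whether $f=0$ for one automaton. Multiplying all weights by a common denominator multiplies each $f(w)$ by a nonzero number, so we may assume that the weights are integers. Put $D=dN_0$ and $M=M_1(D)$. The integer $M$ has polynomial bit length. The algorithm is as follows.
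\begin{enumerate}
\item Let $b$ be least with $2^b\ge4(M+2)$. Choose the entries of $(\xi,X,\eta)$, of dimension $N_0$, independently and uniformly from $\{1,\dots,2^b\}$. Compute $\phi$.
\item Let $b'$ be least with $2^{b'}\ge4(M+|\calE|)$. Choose $t_0$ uniformly from $\{1,\dots,2^{b'}\}$. If $t_0\in\calE$, accept.
\item Apply Lemma \ref{le:monodromy}. Choose $\sigma\in\frG$ from a distribution within total variation distance $1/20$ of the uniform one.
\item Compute an integer $L\ge1$ that bounds all the $|\Psi_{\sigma'}|$, $\sigma'\in\frG$. Approximate $\Psi_\sigma$ with error at most $1/(3L)$. Reject if the approximation has modulus greater than $1/(2L)$, and accept otherwise.
\end{enumerate}

Each step takes polynomial time. For step 3, a stabilizer chain of a permutation group can be computed from generators in polynomial time \cite{FHL}. Every group element is uniquely a product of one coset representative from each stage, and each representative can be sampled almost uniformly with fair coins.

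For step 4, the polynomial $\tilde\Phi(t_0;\cdot)$ has degree at most $D^2$. Expansion of the determinants bounds the sum of the moduli of its coefficients by an explicit integer of polynomial bit length. Cauchy's bound does the same for the roots of $\tilde\phi(t_0,\cdot)$. These estimates give $L$. They also give a Lipschitz constant of polynomial bit length on a polydisc containing all relevant arguments. It therefore suffices to approximate the roots to polynomially many bits and to evaluate the determinants exactly at these approximations.

If $f=0$, the algorithm always accepts, by Lemma \ref{le:branches}. Suppose $f\ne0$. By Corollary \ref{co:witness}, some coefficient of $F$ is a nonzero polynomial of degree at most $M+2$ in the entries chosen in step 1. The Schwartz--Zippel lemma \cite{Schwartz} gives $F\ne0$ with probability at least $3/4$. Given this, with probability at least $3/4$ the point $t_0$ avoids both $\calE$ and the exceptions in Lemma \ref{le:branches}. The algorithm therefore rejects with probability at least
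\[
\tfrac34\cdot\tfrac34\cdot\bigl(\tfrac12-\tfrac1{20}\bigr)>\tfrac14 .
\]
Three independent repetitions raise this above $1/2$.
\end{proof}

\subsection{Testing regularity}

Let $\rho^*\ge1$ be an integer such that $f$ has rank at most $\rho^*$ if it is rational. Choose a nonsingular submatrix $H=(f(p_iq_j))$ of maximal order in the Hankel block indexed by the words of length less than $\rho^*$. Put $H_a=(f(p_iaq_j))$, and define
\begin{equation}\label{eq:candidate}
g(a_1\cdots a_m)=\bigl(f(q_j)\bigr)_j\,H^{-1}H_{a_1}H^{-1}\cdots H_{a_m}H^{-1}\,\bigl(f(p_i)\bigr)_i ,
\end{equation}
where the first factor is a row and the last is a column. If the block is zero, put $g=0$.

\begin{proposition}\label{pr:candidate}
The function $f$ is rational if and only if $f=g$. In that case (\ref{eq:candidate}) defines a minimal weighted finite automaton for $f$.
\end{proposition}

\begin{proof}
The function $g$ is rational. Conversely, let $(\alpha',T,\beta')$ be a minimal automaton for $f$, with $\rho\le\rho^*$ states. By Proposition \ref{pr:hankel}, $H$ has order $\rho$. Let $V$ have rows $\alpha'T_{p_i}$ and let $W$ have columns $T_{q_j}\beta'$. Then $H=VW$, so $V$ and $W$ are invertible. Moreover $H_a=VT_aW$, and the outer factors in (\ref{eq:candidate}) are $\alpha'W$ and $V\beta'$. The product reduces to $\alpha'T_{a_1}\cdots T_{a_m}\beta'$.
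\end{proof}

\begin{proof}[Proof of Theorem \ref{th:coRP}(i)]
Take for $\rho^*$ the polynomial bound of Theorem \ref{th:rank}(i). For $|w|<\rho^*$, the vectors $\nu P_w$ vanish from level $\rho^*$ on, and the vectors $P_w\mu$ are constant from that level on. Both families thus lie in spaces of polynomial dimension, and their entries have polynomial bit length.

As in Tzeng \cite{Tzeng}, we select words that give a basis of each family, one length at a time. At each length it suffices to examine the one-letter extensions of the words already selected, on the right for $\nu P_w$ and on the left for $P_w\mu$. The selected words index a submatrix with the same rank as the whole Hankel block. So $H$ and the automaton (\ref{eq:candidate}) are found in deterministic polynomial time.

A weighted finite automaton is a real-time one-counter automaton that stays at level zero. We test $f=g$ by Theorem \ref{th:coRP}(ii) and conclude by Proposition \ref{pr:candidate}.
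\end{proof}

\begin{proof}[Proof of Theorem \ref{th:silent}]
In both cases the values $f(w)$ can be computed exactly. For an unambiguous automaton, this is the membership problem for a context-free language. For a probabilistic automaton, $f(w)$ is the probability that a probabilistic pushdown automaton reaches a given control state. That probability is effectively definable in the first-order theory of the reals \cite{EKM}, so it is a computable algebraic number.

By Theorem \ref{th:rank}(ii), we may take for $\rho^*$ the number of words of length at most $M_1(2dN_0)$. Compute $g$ from (\ref{eq:candidate}). The difference $f-g$ is computed by an automaton that satisfies Assumption \ref{as:sum} and has a known number of states. By Corollary \ref{co:witness}, the equality $f=g$ can be checked on finitely many words. Proposition \ref{pr:candidate} completes the proof.
\end{proof}

\subsection{The lower bound}

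We substitute square roots of polynomials for the variables of a determinant, a device due to Lewin and Vadhan \cite{LV}.

\begin{proof}[Proof of Theorem \ref{th:coRP}(iii)]
Let $\Pi=\det(x_1S_1+\dots+x_kS_k)$, where the matrices have order $l\ge1$. By Mahajan and Vinay \cite{MV}, one can construct in polynomial time a layered graph whose edges are labelled by linear forms, such that $\Pi$ is the sum over the source--sink paths of the products of their labels. All these paths have $l$ edges.

We build a real-time automaton over the single letter $a$. The vertices of the graph are states. Runs start at the source and end at the sink, both at level zero. For each edge $v\to v'$ with label $\sum_i\kappa_ix_i$, each $i$, and each integer $j$ with $(i-1)l<j\le il$, add a state with the following transitions.
\begin{itemize}
\item It is entered from $v$ at level zero, by an increment of weight $\kappa_i$.
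\item At positive levels it has an incrementing loop of weight $j$ and a decrementing loop of weight $1$.
\item At level zero it moves to $v'$ with weight $1$, leaving the counter unchanged.
\end{itemize}
The generating function of a first passage from level one to level zero in this state satisfies $y_j=t+jty_j^2$. Thus
\[
y_j=\frac{1-\sqrt{1-4jt^2}}{2jt},\qquad
\sum_{m\ge0}f(a^m)t^m=t^{2l}\,\Pi\bigl(x_1(t),\dots,x_k(t)\bigr),
\]
where $x_i(t)=\sum_{(i-1)l<j\le il}y_j$.

If $\Pi=0$, then $f=0$, which is rational. Conversely, suppose that $f$ is rational. Then $\Pi(x_1(t),\dots,x_k(t))\in\Q(t)$. The polynomials $1-4jt^2$ are squarefree and pairwise coprime. Their square roots are therefore linearly independent over $\Q(t)$, and the Galois group changes their signs independently. Hence $\Pi$ is constant on a product of $k$ sets, each of size $2^l>l$. It is therefore a constant polynomial, and it is zero because it is homogeneous of positive degree. So the conditions $\Pi=0$, $f=0$ and $\rank f<\infty$ are equivalent.
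\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{BCNSW} N. Balaji, L. Clemente, K. Nosan, M. Shirmohammadi and J. Worrell, Multiplicity problems on algebraic series and context-free grammars, LICS 2023; arXiv:2304.14145.
\bibitem{BPR} S. Basu, R. Pollack and M.-F. Roy, {\it Algorithms in Real Algebraic Geometry}, 2nd ed., Springer, 2006.
\bibitem{BR} J. Berstel and C. Reutenauer, {\it Noncommutative Rational Series with Applications}, Cambridge University Press, 2011.
\bibitem{Blomer} J. Bl\"omer, A probabilistic zero-test for expressions involving roots of rational numbers, ESA 1998.
\bibitem{BW} A. Bogdanov and H. Wee, More on noncommutative polynomial identity testing, CCC 2005.
\bibitem{BG} S. B\"ohm and S. G\"oller, Language equivalence of deterministic real-time one-counter automata is NL-complete, MFCS 2011.
\bibitem{CK} Z.-Z. Chen and M.-Y. Kao, Reducing randomness via irrational numbers, {\it SIAM J. Comput.} 29 (2000).
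\bibitem{CO} W. Czerwi\'nski and \L. Orlikowski, Languages of boundedly-ambiguous vector addition systems with states, CONCUR 2025.
\bibitem{EKM} J. Esparza, A. Ku\v{c}era and R. Mayr, Model checking probabilistic pushdown automata, LICS 2004.
\bibitem{EWY} K. Etessami, D. Wojtczak and M. Yannakakis, Quasi-birth-death processes, tree-like QBDs, probabilistic 1-counter automata, and pushdown systems, {\it Performance Evaluation} 67 (2010).
\bibitem{FJKW} V. Forejt, P. Jan\v{c}ar, S. Kiefer and J. Worrell, Language equivalence of probabilistic pushdown automata, {\it Inform. and Comput.} 237 (2014).
\bibitem{FHL} M. Furst, J. Hopcroft and E. Luks, Polynomial-time algorithms for permutation groups, FOCS 1980.
\bibitem{KI} V. Kabanets and R. Impagliazzo, Derandomizing polynomial identity tests means proving circuit lower bounds, {\it Comput. Complexity} 13 (2004).
\bibitem{KL} G. R. Krause and T. H. Lenagan, {\it Growth of Algebras and Gelfand--Kirillov Dimension}, revised ed., AMS, 2000.
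\bibitem{LV} D. Lewin and S. Vadhan, Checking polynomial identities over any field: towards a derandomization?, STOC 1998.
\bibitem{MV} M. Mahajan and V. Vinay, Determinant: combinatorics, algorithms, and complexity, {\it Chicago J. Theoret. Comput. Sci.} (1997).
\bibitem{MPSS} P. Mathew, V. Penelle, P. Saivasan and A. V. Sreejith, Weighted one-deterministic-counter automata, FSTTCS 2023; arXiv:2301.13456.
\bibitem{Neuts} M. F. Neuts, {\it Matrix-Geometric Solutions in Stochastic Models}, Dover, 1994.
\bibitem{OK} T. Ozawa and M. Kobayashi, Exact asymptotic formulae of the stationary distribution of a discrete-time two-dimensional QBD process, {\it Queueing Systems} 90 (2018). Section numbers refer to the 2017 arXiv version.
\bibitem{Schwartz} J. T. Schwartz, Fast probabilistic algorithms for verification of polynomial identities, {\it J. ACM} 27 (1980).
\bibitem{SS} J. T. Schwartz and M. Sharir, On the ``piano movers'' problem II, {\it Adv. in Appl. Math.} 4 (1983).
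\bibitem{Stearns} R. E. Stearns, A regularity test for pushdown machines, {\it Inform. and Control} 11 (1967).
\bibitem{Tzeng} W.-G. Tzeng, A polynomial-time algorithm for the equivalence of probabilistic automata, {\it SIAM J. Comput.} 21 (1992).
\bibitem{Valiant} L. G. Valiant, Regularity and related problems for deterministic pushdown automata, {\it J. ACM} 22 (1975).
\bibitem{VV} R. Valk and G. Vidal-Naquet, Petri nets and regular languages, {\it J. Comput. System Sci.} 23 (1981).
\end{thebibliography}

\appendix

\section{Proof of Lemma \ref{le:monodromy}}\label{app:monodromy}

For densely written integer polynomials in a fixed number of variables, the following tasks take polynomial time (see \cite{BPR,SS}):
\begin{itemize}
\item computing squarefree decompositions and discriminants;
\item isolating and approximating the complex roots of a univariate polynomial, and finding a positive rational lower bound on the distances between distinct roots;
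\item deciding first-order sentences over the reals;
\item computing descriptions of the connected components of a semialgebraic set.
\end{itemize}

\begin{proof}[Proof of Lemma \ref{le:monodromy}]
Compute $\chi$ and isolate the points of $\calE$. Choose $t_*$ among $|\calE|+1$ equally spaced rationals in $(0,1/\Lambda)$. Determine the roots of $\tilde\phi(t_*,\cdot)$ of modulus less than $|c(t_*)|$, together with their multiplicities.

Enclose each point of $\calE$ in an axis-parallel rational rectangle whose diameter is less than the separation bound. Choose each side among $|\calE|+1$ nearby candidates, so that the whole line containing it misses $\calE$. These lines form a grid with polynomially many bounded edges. Each point of $\calE$ lies in a bounded cell, and no cell contains two of them.

Join $t_*$ and $t_0$ to rational points on bounded edges by segments that miss $\calE$. For each of the two points, one of any $|\calE|+1$ distinct directions works. We obtain a connected graph, mapped into $\CC\setminus\calE$, whose edges are segments with rational endpoints of polynomial bit length. Its fundamental group maps onto that of $\CC\setminus\calE$.

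For an edge from $t'$ to $t''$, consider
\[
\bigl\{(x,\zeta)\in[0,1]\times\CC:\ \chi\bigl((1-x)t'+xt'',\zeta\bigr)=0\bigr\}\subset\mathbb{R}^3 .
\]
The edge misses $\calE$, so this semialgebraic set is a disjoint union of arcs. Each arc joins a root over $t'$ to its continuation over $t''$. Computing the connected components therefore gives the continuation map along the edge in polynomial time.

Finally, choose a spanning tree rooted at $t_0$. Composing the edge maps along the tree path from $t_*$ to $t_0$ gives the continued list. Composing them along the loops determined by the edges outside the tree gives generators of $\frG$.
\end{proof}

\end{document}
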